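# The full Ericksen–Leslie system in bounded domains: arbitrary Frank constants and the sharp saddle-splay threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local strong well-posedness of the three-dimensional Ericksen–Leslie system in a bounded domain, with general Oseen–Frank energy, general dissipative Leslie stress and data in $H^1\times H^2$. For strong or tangential anchoring the result holds for all $k_1,k_2,k_3>0$ and all $k_{24}\in\mathbb R$. For weak or free anchoring it holds when $0<k_{24}<4k_1k_2/(k_1+k_2)$. For free anchoring it fails for every other value of $k_{24}$.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outer normal $\nu$. The Oseen–Frank energy density $W$ of a unit vector field $d$ is given by
$$2W=k_1(\operatorname{div}d)^2+k_2(d\cdot\operatorname{curl}d)^2+k_3|d\times\operatorname{curl}d|^2+k_{24}\big(\operatorname{tr}(\nabla d)^2-(\operatorname{div}d)^2\big).$$
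We always assume $k_1,k_2,k_3>0$. The saddle-splay constant $k_{24}$ is often written $k_2+k_4$.

Write $(\nabla u)_{ij}=\partial_ju_i$, and let $D$ and $O$ be its symmetric and antisymmetric parts. Put
$$P=I-d\otimes d,\quad W_\xi=\frac{\partial W}{\partial\nabla d},\quad H=P(\operatorname{div}W_\xi-W_d),\quad \mathring d=\partial_td+u\cdot\nabla d-Od .$$
The Ericksen–Leslie system is
$$\begin{gathered}\partial_tu+u\cdot\nabla u+\nabla\pi=\operatorname{div}\big(\sigma^L-(\nabla d)^TW_\xi\big),\qquad\operatorname{div}u=0,\\ \gamma_1\mathring d+\gamma_2PDd=H,\qquad|d|=1,\end{gathered}\tag{1.1}$$
where $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$, and
$$\sigma^L=\alpha_1(d\cdot Dd)d\otimes d+\alpha_2\mathring d\otimes d+\alpha_3d\otimes\mathring d+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .$$
The director equation gives $\sigma^L:O=-H\cdot Od$. Hence $\sigma^L:\nabla u+H\cdot(\mathring d+Od)$ equals
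$$\mathcal D=\alpha_1(d\cdot Dd)^2+\alpha_4|D|^2+(\alpha_5+\alpha_6)|Dd|^2+(\alpha_2+\alpha_3+\gamma_2)\,\mathring d\cdot Dd+\gamma_1|\mathring d|^2 .$$
Our only assumption on the viscosities is that $\mathcal D$ is positive definite for trace-free $D$ and $\mathring d\perp d$. This is equivalent to the strict Leslie inequalities
$$\gamma_1>0,\quad\alpha_4>0,\quad2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\quad4\gamma_1(2\alpha_4+\alpha_5+\alpha_6)>(\alpha_2+\alpha_3+\gamma_2)^2 .$$
Parodi's relation is not assumed.

We impose $u=0$ on $\partial\Omega$ and, on each component of $\partial\Omega$, one of the following conditions.

- **(S)** Strong anchoring: $d=d_b$.
- **(T)** Tangential anchoring: $d\cdot\nu=0$ and $(\nu\times d)\cdot(W_\xi\nu+w_d)=0$.
- **(W)** Weak anchoring: $P(W_\xi\nu+w_d)=0$.

Here $d_b$ is a smooth unit field and $w(x,d)$ is any smooth surface energy, such as that of Rapini–Papoular. *Free anchoring* is (W) with $w=0$. For topological reasons, continuous fields satisfying (T) exist only on toroidal components. In the three cases we set $\Pi=I$, $\nu\otimes\nu$ and $0$, respectively.

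### 1.2 Previous results

In the whole space, local well-posedness is due to Wang–Zhang–Zhang [WZZ] for the one-constant energy, to Hong–Li–Xin [HLX] without Leslie stress, and to Wang–Wang [WW] with both general stresses. In bounded domains, Hieber–Prüss [HP] treated the one-constant energy with Neumann conditions.

The best result I know for the full system in a domain is due to Hieber–Li–Wilke [HLW]. They prove local well-posedness for free anchoring, assuming
$$0<k_{24}\le\min(k_1,k_2,k_3)\quad\text{and}\quad\big(9k_3>k_1\ \text{ or }\ 2|k_1-k_3|<\min(k_2,k_3)\big).\tag{1.2}$$
Their data lie in spaces embedded in $C^1\times C^2$.

Recently, Feng, Grotowski, Hong, van der Heide and Wu [F+] treated $H^1\times H^2$ data in a bounded domain, with noise. Their system has no Leslie stress and uses the condition $\partial_\nu d=0$. They assume the strict Ericksen inequalities $0<k_{24}<2\min(k_1,k_2)$.

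To my knowledge, well-posedness of the full system (1.1) was open for (S), for (T), for (W) with $w\ne0$, and for free anchoring outside (1.2).

### 1.3 New results

Let $p,q\in[2,\infty)$ with $2/p+1/q\neq1$. Set
$$E^k=H^1_p(0,T;H^{k-2}_q(\Omega))\cap L_p(0,T;H^k_q(\Omega)),\qquad\mathbb I=B^{2-2/p}_{q,p}\times B^{3-2/p}_{q,p},$$
and let ${}_0E^k$ be the subspace with zero initial value.

Data $(u_0,d_0)\in\mathbb I$ are *compatible* if $\operatorname{div}u_0=0$, $|d_0|=1$, and the boundary conditions hold. If $2/p+1/q<1$, we also require $\Pi\,\partial_td|_{t=0}=0$ on $\partial\Omega$, with $\partial_td$ computed from (1.1). For $p=q=2$ we have $\mathbb I=H^1\times H^2$, and this last condition is absent. Define
$$k_*=\frac{4k_1k_2}{k_1+k_2}.$$

**Theorem 1.** *If (W) is imposed on some component, assume $0<k_{24}<k_*$. Otherwise let $k_{24}\in\mathbb R$ be arbitrary. For every $R$ there is $T>0$ such that all compatible data of norm at most $R$ have a unique solution $(u,d)\in E^2\times E^3$, $\nabla\pi\in L_p(L_q)$. The solution depends Lipschitz continuously on these data. If its maximal existence time is finite, its $\mathbb I$-norm tends to infinity at that time.*

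**Theorem 2.** *Impose free anchoring and let $p=q=2$. Suppose $k_{24}\notin(0,k_*)$, and let $e$ be a constant unit vector. Then there are no $T,C>0$ such that all compatible data sufficiently close to $(0,e)$ have a solution with*
$$\|(u,d-e)\|_{E^2\times E^3}\le C\|(u_0,d_0-e)\|_{H^1\times H^2}.\tag{1.3}$$

Thus for free anchoring, on every domain, the conclusion of Theorem 1 holds **if and only if** $0<k_{24}<k_*$. This interval strictly contains Ericksen's whenever $k_1\neq k_2$. The number $k_*$ is known in physics as a threshold for static short-wave instability of planar cells [K].

We also obtain global solutions near stable equilibria. Let $\mathcal E(d)=\int_\Omega W+\int_{\partial\Omega}w$. Let $\mathcal C$ be the set of $d\in H^2(\Omega;S^2)$ with $d=d_b$ on the (S) components and $d\cdot\nu=0$ on the (T) components.

**Corollary 3.** *In the setting of Theorem 1, let $p=q=2$. Let $\mathcal M\subset\mathcal C$ be compact in $H^3$. Suppose $\mathcal E$ is constant on $\mathcal M$ and strictly larger on the rest of a $C^0$-neighbourhood of $\mathcal M$ in $\mathcal C$. Put $\varrho(u,d)=\|u\|_{L_2}+\operatorname{dist}_{H^1}(d,\mathcal M)$. For all $R,r>0$ there is $\varepsilon>0$ such that compatible data of norm at most $R$ with $\varrho\le\varepsilon$ have a global solution, and $\varrho<r$ for all time.*

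Unlike [HLW], we do not consider viscosities depending on $(d,\nabla d)$, time weights, or $C^3$ boundaries.

### 1.4 Method

We use the idea of Saito's analysis [S] of the Korteweg system, where third derivatives of an order parameter also enter the momentum equation. He excludes zeros of the Lopatinskii determinant in $\operatorname{Re}\lambda\ge0$ by an energy identity containing both $\lambda$ and $\bar\lambda$. Homogeneity and compactness then give $\mathcal R$-bounds for all coefficients.

There are two new obstacles. First, the characteristic roots cannot be computed, so we use spectral projections as in [DHP]. Second, incompressibility destroys the compactness argument at small tangential frequencies, where we prove a separate pressure estimate.

We use two standard tools.

- **(M)** An operator-valued symbol $M$ between UMD spaces is an $L_q$ Fourier multiplier on $\mathbb R^l$, $1<q<\infty$, if $\{|\xi|^{|\alpha|}\partial^\alpha M(\xi):\xi\ne0,\ \alpha\in\{0,1\}^l\}$ is $\mathcal R$-bounded [KW].
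- **(FS)** Consider operators on $L_q(\mathbb R_+;\ell^2)$ acting on the $j$th component by a kernel bounded by $\rho_je^{-c\rho_j|y-y'|}$, with arbitrary $\rho_j>0$. They form an $\mathcal R$-bounded set, by the Fefferman–Stein maximal inequality [FS].

## 2. The half-space estimate

In Sections 2 and 3 we allow any dimension $n\ge2$ and any $1<p,q<\infty$. For $\phi$ with values in $\mathbb C^N$, consider
$$\begin{aligned}&\lambda u+\nabla\pi-\operatorname{div}\sigma=f,\quad\operatorname{div}u=0,&&\sigma=A_1\nabla u+A_2h,\\&\lambda\phi-A_3\nabla u-A_4h=g,&&h=\operatorname{div}(K\nabla\phi),\\&u=0,\quad\Pi\phi=0,\quad(I-\Pi)\big((K\nabla\phi)\nu-b\big)=0&&\text{on the boundary.}\end{aligned}\tag{2.1}$$
The $A_i$ are real linear maps, $K$ is a real symmetric map on $N\times n$ matrices, and $\Pi$ is an orthogonal projection in $\mathbb R^N$. The function $b$ is given in the whole domain.

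Call $(A,K)$ *$c$-admissible for $(\nu,\Pi)$* if $|A_i|,|K|\le1/c$ and the following two conditions hold. For all $h$ and all trace-free $X$,
$$(A_1X+A_2h):X+(A_3X+A_4h)\cdot h\ge c\big(|X^{\rm sym}|^2+|h|^2\big).\tag{D}$$
For all $\phi\in C_c^\infty(\mathbb R^n;\mathbb R^N)$ with $\Pi\phi=0$ on $\{x\cdot\nu=0\}$,
$$\int_{x\cdot\nu<0}K\nabla\phi:\nabla\phi\ge c\int_{x\cdot\nu<0}|\nabla\phi|^2.\tag{K}$$
The set of such $(A,K,\nu,\Pi)$ is compact, rotation invariant, and convex in $(A,K)$. Condition (K) implies the Legendre–Hadamard condition.

To obtain $\mathcal R$-bounds, we let $\lambda=(\lambda_j)$ be a finite sequence with $\operatorname{Re}\lambda_j\ge0$ and $\lambda_j\ne0$. All functions are then sequences, and (2.1) is read componentwise. Put $\mu=|\lambda|^{1/2}$ and
$$\|v\|=\|v\|_{L_q(\ell^2)},\qquad\|v\|_{(k)}=\sum_{i\le k}\|\mu^{k-i}\nabla^iv\|,$$
$$\mathcal U=\|u\|_{(2)}+\|\phi\|_{(3)}+\|\nabla\pi\|,\qquad\mathcal F=\|f\|+\|g\|_{(1)}+\|b\|_{(2)}.$$
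Constants never depend on the sequence. By Khintchine's inequality, estimates in these norms are $\mathcal R$-bounds, and bounded linear operators between Sobolev spaces of exponent $q$ act boundedly on sequences.

**Proposition 2.1.** *On $\mathbb R^n_+=\{(x',y):y>0\}$, let the coefficients be constant and $c$-admissible for $(-e_n,\Pi)$. Every solution $(u,\pi,\phi)\in H^2_q\times H^1_q\times H^3_q$ of (2.1) with bounded support satisfies $\mathcal U\le C\mathcal F$, where $C=C(c,q,n,N)$.*

Write $u=(u',u_n)$. The *reduced system* is obtained from (2.1) by setting $u_n=0$ and deleting all tangential derivatives and the $n$th momentum equation. It contains no pressure.

**Lemma 2.2.** *Let $\lambda$ be a number with $\operatorname{Re}\lambda\ge0$, let $\xi'\neq0$, and let the data vanish.*

1. *The differential equations have no nonzero plane-wave solution with real frequency $(\xi',\eta)$.*
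2. *The boundary problem has no nonzero solution $e^{i\xi'\cdot x'}(u,\pi,\phi)(y)$ decaying exponentially in $y$.*

*Both statements hold for the reduced system if $\xi'=0$ and $\lambda\ne0$.*

*Proof.* For (2), put $\mathcal K=\int_0^\infty K\nabla\phi:\overline{\nabla\phi}\,dy$, where $\nabla=(i\xi',\partial_y)$. Apply (K) to the real and imaginary parts of $\zeta(x/L)e^{i\xi'\cdot x'}\phi(y)$, with a cutoff $\zeta$, and let $L\to\infty$. This gives $\mathcal K\ge c\int|\nabla\phi|^2$.

The boundary conditions give $\int h\cdot\bar\phi=-\mathcal K$. Testing the equations with $u$ and $h$ yields the analogue of Saito's identity:
$$\lambda\int|u|^2+\bar\lambda\,\mathcal K+\int\Big(\sigma:\overline{\nabla u}+h\cdot\overline{(A_3\nabla u+A_4h)}\Big)=0 .$$
Its real part and (D) give $(\nabla u)^{\rm sym}=0$ and $h=0$. Since $u(0)=0$, we get $u_n=0$ and then $u'=0$. Also $\mathcal K=0$, so $\phi=0$. Finally $\nabla\pi=0$, so $\pi=0$.

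For (1), the same identity holds without integrals. It gives the conclusion for $(\xi',\eta)\ne0$, by the Legendre–Hadamard condition.

When $u_n=0$, the identity does not use the $n$th momentum equation, so it applies to the reduced system. In the remaining case $\xi'=0$, $\eta=0$, that system reads $\lambda u'=0$, $\lambda\phi=0$. ∎

**Lemma 2.3.** *Let $\Theta$ be a compact set of pairs of matrices $(M,B)$. Suppose that $M$ has no eigenvalue in $i\mathbb R$ and that $B$ is injective on the stable subspace of $M$. Then every boundedly supported solution of*
$$Z'=\rho MZ+F,\qquad BZ(0)=\beta(0),\qquad\rho>0,$$
*with $F\in L_q$ and $\beta\in H^1_q$ satisfies*
$$Z(y)=\int_0^\infty\Gamma(M,B;\rho y,\rho y')\,(F,\rho\beta-\beta')(y')\,dy'.$$
*The kernel $\Gamma(M,B;y,y')$ and its iterated derivatives with respect to $(M,B)$ and $y\partial_y+y'\partial_{y'}$ are $O(e^{-c|y-y'|})$, uniformly on $\Theta$.*

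*Proof.* Let $P_-$ and $P_+$ be the stable and unstable spectral projections. Then
$$P_+Z(y)=-\int_y^\infty e^{\rho M(y-y')}P_+F\,dy',\qquad P_-Z(y)=e^{\rho My}P_-Z(0)+\int_0^ye^{\rho M(y-y')}P_-F\,dy'.\tag{2.2}$$
The matrix $J=\binom B{P_+}$ is injective, so
$$Z(0)=(J^*J)^{-1}J^*\big(\beta(0),P_+Z(0)\big).$$
Also $\beta(0)=\int_0^\infty e^{-\rho y'}(\rho\beta-\beta')\,dy'$. Substitution defines $\Gamma$.

Cauchy's formula, on contours enclosing the whole stable or unstable spectrum, gives smoothness in $M$ and exponential decay. Each term of $\Gamma$ is either a decaying function of $y-y'$ or decays in $y+y'$. The derivative bounds follow. ∎

*Proof of Proposition 2.1.* By mollification we may assume smoothness in $x'$. Fix $\chi\in C_c^\infty(\{|\xi'|<2\})$ equal to $1$ on the unit ball. Split the solution and the data with the multiplier $\chi(\xi'/(\varepsilon\mu))$, where $0<\varepsilon<1$. This multiplier commutes with (2.1) and is bounded uniformly in $\varepsilon$, by (M). It suffices to estimate each part.

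**Step 1: first-order form.** By (D), $A_4$ is invertible, and $h=A_4^{-1}(\lambda\phi-A_3\nabla u-g)$. Hence
$$\sigma=\tilde A\nabla u+A_2A_4^{-1}(\lambda\phi-g),\qquad\tilde A=A_1-A_2A_4^{-1}A_3.$$
Taking $h=-A_4^{-1}A_3X$ in (D) shows that $\tilde AX:X\ge c|X^{\rm sym}|^2$ for trace-free $X$. We can therefore solve, in this order:

- the divergence equation for $\partial_yu_n$, and hence for $\partial_y^2u_n$;
- the $\phi$-equation for $\partial_y^2\phi$;
- the tangential momentum equations for $\partial_y^2u'$, since $v\otimes e_n$ is trace-free for $v\perp e_n$;
- the normal momentum equation for $\partial_y\pi$.

Take the Fourier transform in $x'$ and put $\rho=(|\lambda|+|\xi'|^2)^{1/2}$. The problem becomes that of Lemma 2.3, with
$$Z=(\rho u,\ \partial_yu',\ \pi,\ \rho^2\phi,\ \rho\,\partial_y\phi),\qquad\beta=\big(0,0,\rho(I-\Pi)b\big).$$
Here $M$ and $B$ are polynomials in $\vartheta=(\lambda/\rho^2,\xi'/\rho)$. The function $F$ is a linear combination of $f,\rho g,\partial_yg$ with coefficients polynomial in $\vartheta$. Everything depends continuously on $(A,K,\Pi)$. The reduced system has the same form, with $\rho=\mu$ and with $u_n$ and $\pi$ omitted.

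**Step 2: the part with $|\xi'|\ge\varepsilon\mu$.** On $|\xi'|\ge\varepsilon\mu/2$, the parameter $\vartheta$ lies in a compact set on which $\xi'\ne0$. Lemma 2.2, which includes $\lambda=0$, verifies the hypotheses of Lemma 2.3 on this set.

Insert the cutoff $1-\chi(2\xi'/(\varepsilon\mu))$, which equals $1$ on the frequency support. The resulting kernel $\mathsf k$ of the map $(F,\rho\beta-\beta')\mapsto\rho Z$ satisfies
$$|\xi'|^{|\alpha|}|\partial_{\xi'}^\alpha\mathsf k|\le C_{\alpha,\varepsilon}\,\rho e^{-c_\varepsilon\rho|y-y'|}.$$
By (FS) and (M), $\|\rho Z\|\le C_\varepsilon\mathcal F$, where $\rho$ is regarded as a tangential multiplier. The differential equation gives the same bound for $\partial_yZ$. The remaining derivatives, $\partial_y^2u_n$ and $\partial_y^3\phi$, are obtained by differentiating the divergence equation and the $\phi$-equation. Thus $\mathcal U\le C_\varepsilon\mathcal F$.

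**Step 3: the part with $|\xi'|\le2\varepsilon\mu$.** In this step, constants are independent of $\varepsilon$. Tangential derivatives are small:
$$\|\nabla'v\|_{(k)}\le C\varepsilon\|v\|_{(k+1)}.\tag{2.3}$$
Put $\tau=(\sigma_{in})_{i<n}$ and $\varpi=\pi-\sigma_{nn}$. Since $\|\sigma\|_{(1)}\le C\mathcal U$, the momentum equation reads
$$\lambda u+\nabla\varpi=F_0+(\partial_y\tau,0),\qquad\|F_0\|\le\|f\|+C\varepsilon\,\mathcal U.\tag{2.4}$$
Let $\tau^\flat=e^{-\varepsilon\mu y}\tau|_{y=0}$. Then
$$\varepsilon\mu\,\tau^\flat(y)=\int_0^\infty\varepsilon\mu\,e^{-\mu(\varepsilon y+y')}(\mu\tau-\partial_y\tau)(y')\,dy'.$$
The kernel is at most $\varepsilon/(\varepsilon y+y')$. Hilbert's inequality and (2.3) therefore give
$$\|\nabla\tau^\flat\|\le C\|\varepsilon\mu\tau^\flat\|\le C\varepsilon^{1-1/q}\,\mathcal U.$$
With $s=\tau-\tau^\flat$, equation (2.4) becomes
$$\big[\lambda u-(\partial_ys,-\operatorname{div}'s)\big]+\nabla\varpi=F_0+(\partial_y\tau^\flat,\operatorname{div}'s).$$
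The bracket is divergence-free. Its normal trace vanishes because $u$ and $s$ vanish at $y=0$. Boundedness of the Helmholtz projection gives
$$\|\nabla\varpi\|\le C\|f\|+C\varepsilon^{1-1/q}\mathcal U.$$
Using the last component of (2.4), the identity $\partial_yu_n=-\operatorname{div}'u'$, and (2.3), we obtain
$$\|\nabla'\pi\|+\|u_n\|_{(2)}\le C\|f\|+C\varepsilon^{1-1/q}\mathcal U.$$

Now move $\nabla'\pi$, the terms containing $u_n$, and all terms containing a tangential derivative into the data. For each $x'$, the pair $(u',\phi)$ then solves the reduced system. The new data have norm at most $C\mathcal F+C\varepsilon^{1-1/q}\mathcal U$. Lemmas 2.2 and 2.3, (FS) and (2.3) bound $\|u'\|_{(2)}+\|\phi\|_{(3)}$ by a multiple of this quantity, and the momentum equation then bounds $\nabla\pi$. Hence
$$\mathcal U\le C\mathcal F+C\varepsilon^{1-1/q}\mathcal U.$$
Fix $\varepsilon$ small enough to absorb the last term. ∎

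## 3. Maximal regularity in a bounded domain

Let $\Pi$ be a smooth field of orthogonal projections on $\partial\Omega$. Let $(A,K)$ be smooth on $\overline\Omega$, with $C^{1/2}$-norm at most $1/c$. Assume it is $c$-admissible for the projection $I$ at every point, and for $(\nu(x),\Pi(x))$ at every boundary point $x$. Pressures have mean zero.

**Proposition 3.1.** *There are $C$ and $\lambda_0\ge1$ such that (2.1) is uniquely solvable for $\operatorname{Re}\lambda_j\ge\lambda_0$, with $\mathcal U\le C\mathcal F$. The constant $C$ depends only on $c,q,\Omega,\Pi$. The number $\lambda_0$ also depends on the $C^3$-norm of $(A,K)$.*

*Proof.* We first prove the estimate. Below, $o(1)$ denotes quantities that tend to zero as $\lambda_0\to\infty$, with the cutoffs and the $C^3$-bound fixed. In particular, $\|u\|_{(1)}+\|\phi\|_{(2)}=o(1)\mathcal U$.

**Pressure.** For $\zeta\in L_{q'}$ of mean zero, solve $\Delta\psi=\zeta$, $\partial_\nu\psi=0$. Testing the momentum equation with $\nabla\psi$ gives
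$$\int\pi\zeta=-\int f\cdot\nabla\psi+\int\sigma:\nabla^2\psi-\int_{\partial\Omega}\sigma\nu\cdot\nabla\psi.$$
We have $\|\sigma\|=o(1)\mathcal U$. The trace inequality $\|v\|_{\partial\Omega}\le\epsilon\|\nabla v\|+C_\epsilon\|v\|$ then gives $\|\sigma\|_{\partial\Omega}=o(1)\mathcal U$. Hence $\|\pi\|\le C\|f\|+o(1)\mathcal U$. Applying the trace inequality to $\pi$ as well, we get, for every $\epsilon>0$,
$$\mathcal T:=\|(\sigma,\pi)\|+\|(\sigma,\pi)\|_{\partial\Omega}\le C_\epsilon\|f\|+(\epsilon+o(1))\,\mathcal U.\tag{3.1}$$

**Divergence.** Let $\chi$ be a cutoff supported in a small ball $B_r(x_0)$, where $x_0\in\partial\Omega$. Put $\Omega_r=\Omega\cap B_{2r}(x_0)$. The Bogovskii operator on $\Omega_r$ is bounded $H^1_{q,0}\to H^2_{q,0}$, $L_q\to H^1_{q,0}$ and $(H^1_{q'})^*\to L_q$ [GHH]. Apply it to the mean-zero function $\nabla\chi\cdot u$, and call the result $v$.

Then $\operatorname{div}(\chi u-v)=0$ and $\|\nabla v\|_{(1)}=o(1)\mathcal U$. Testing the momentum equation with $\zeta\nabla\chi$, for $\zeta\in H^1_{q'}(\Omega_r)$, gives
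$$\|\lambda v\|\le C_r(\|f\|+\mathcal T).$$

**Flattening.** After a rigid motion, $x_0=0$ and $\Omega$ is locally $\{x_n>\gamma(x')\}$ with $\nabla\gamma(0)=0$. Put $\Psi(x)=(x',x_n-\gamma(x'))$. Choose a smooth field $Q$ of orthogonal matrices with $Q(0)=I$ and $Q\Pi=\Pi(0)Q$ on the boundary. Set
$$(\tilde u,\tilde\pi,\tilde\phi)=\big(\nabla\Psi\,(\chi u-v),\ \chi\pi,\ \chi Q\phi\big)\circ\Psi^{-1}.$$
Since $\det\nabla\Psi=1$, we have $\operatorname{div}\tilde u=0$. Also $\tilde u=0$ and $\Pi(0)\tilde\phi=0$ at $y=0$.

The principal coefficients of the transformed problem differ from their values at $0$ by at most $Cr^{1/2}$. Every other error term is of lower order in $(u,\phi)$ or involves $\pi$ or $v$. Proposition 2.1 gives
$$\tilde{\mathcal U}\le Cr^{1/2}\tilde{\mathcal U}+C_r(\mathcal F+\mathcal T)+o(1)\mathcal U.$$
Fix $r$ so that the first term is absorbed. Interior cutoffs are treated in the same way, with the projection $I$ and without flattening. Sum over a partition of unity and use (3.1), choosing first $\epsilon$ and then $\lambda_0$. This proves the estimate with the stated dependence of the constants.

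**Existence.** Join $(A,K)$ by a segment to $A_1=I$, $A_2=A_3=0$, $A_4=I$, $K=I$. By convexity, the estimate is uniform along the segment. At the endpoint, (2.1) decouples into the Stokes resolvent problem and a regular coercive boundary problem for $\lambda-\Delta$. Both are uniquely solvable. The method of continuity finishes the proof. ∎

**Proposition 3.2.** *Let $T\le1/\lambda_0$, $f\in L_p(L_q)$, $g\in{}_0E^1$ and $b\in{}_0E^2$. Problem (2.1), with $\partial_t$ in place of $\lambda$, has a unique solution $(u,\phi)\in{}_0E^2\times{}_0E^3$, $\pi\in L_p(H^1_q)$. For every $\delta\in(0,1]$, its norm is at most*
$$C_\delta\big(\|f\|_{L_pL_q}+\|g\|_{L_pH^1_q}+\|b\|_{L_pH^2_q}\big)+\delta\big(\|\partial_tg\|_{L_pH^{-1}_q}+\|\partial_tb\|_{L_pL_q}\big),\tag{3.2}$$
*where $C_\delta$ depends only on $\delta,c,p,q,\Omega,\Pi$.*

*Proof.* In collar coordinates $(x',y)$, replace $b$ by $\zeta(y/\kappa)b(x',y/\kappa)$, where $\zeta$ is a fixed cutoff with $\zeta(0)=1$ and $\kappa=\delta^q$. This operation preserves the boundary trace. Its norm is at most $C\delta$ on $L_q$ and at most $C_\delta$ on $H^2_q$.

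Extend $g$ and $b$ to $\mathbb R^n$ by one operator bounded on $H^k_q$ for $-1\le k\le2$. On $(0,T)$ put
$$g^\sharp=(\delta^2\partial_t+1-\Delta)g,\qquad b^\sharp=(\partial_t+1-\Delta)b.$$
Extend $f,g^\sharp,b^\sharp$ by zero in time.

Let $S(\lambda)$ send $(F,G,B)\in L_q(\Omega)\times H^{-1}_q(\mathbb R^n)\times L_q(\mathbb R^n)$ to
$$(\lambda u,u,\lambda\phi,\phi,\pi)\in L_q\times H^2_q\times H^1_q\times H^3_q\times H^1_q,$$
where $(u,\pi,\phi)$ solves (2.1) with the data
$$\big(F,\ (\delta^2\lambda+1-\Delta)^{-1}G,\ (\lambda+1-\Delta)^{-1}B\big).$$
By (M), these data and their images under $\lambda\partial_\lambda$ have $\mathcal F$-norm at most
$$C\big(\|F\|+\delta^{-1}\|G\|_{H_q^{-1}(\ell^2)}+\|B\|\big).$$
So $S$ is holomorphic and $\mathcal R$-bounded for $\operatorname{Re}\lambda>\lambda_0$. Applying $\lambda\partial_\lambda$ to (2.1) produces the additional data $(-\lambda u,-\lambda\phi,0)$, whose $\mathcal F$-norm is at most $\mathcal U$. Thus $\lambda\partial_\lambda S$ is also $\mathcal R$-bounded.

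Apply (M) on the line $\operatorname{Re}\lambda=2\lambda_0$ to the Laplace transform of $(f,g^\sharp,b^\sharp)$. By holomorphy and the Paley–Wiener theorem, the resulting function vanishes for $t<0$. It solves our problem on $(0,T)$, because uniqueness for the heat equation recovers $g,b$ from $g^\sharp,b^\sharp$ there. Since $e^{-2}\le e^{-2\lambda_0t}\le1$ on $(0,T)$, its norm is at most
$$C\big(\|f\|_{L_pL_q}+\delta^{-1}\|g^\sharp\|_{L_pH^{-1}_q}+\|b^\sharp\|_{L_pL_q}\big).$$
After renaming $\delta$, this is (3.2).

For uniqueness, let the data vanish. Then $\int_0^Te^{-\lambda t}(u,\pi,\phi)\,dt$ solves (2.1) with data $-e^{-\lambda T}(u(T),\phi(T),0)$. It is therefore $O(e^{-\lambda T})$ in $L_q$ in the components $(u,\phi)$ as $\lambda\to+\infty$. This forces $(u,\phi)=0$ [P, Ch. 4, Lemma 1.1]. ∎

## 4. A quasilinear existence theorem

We return to $n=3$ and to $p,q$ as in Theorem 1. Extend $\nu$ and $\Pi$ smoothly into $\Omega$. For $z=(u,m)$, with $m$ taking values in an open set $U\subset\mathbb R^N$, put $h=\operatorname{div}(K(m)\nabla m)$ and
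$$\begin{aligned}\mathcal N_1(z)&=A_1(m)\nabla u+A_2(m)h+S_1(m,\nabla m)-u\otimes u,\\\mathcal N_2(z)&=A_3(m)\nabla u+A_4(m)h+S_2(m,\nabla m)-u\cdot\nabla m,\\\mathcal N_3(z)&=(I-\Pi)\big(\beta(x,m)-(K(m)\nabla m)\nu\big).\end{aligned}$$
All coefficients are smooth, and $S_1,S_2$ are polynomials of degree at most two in $\nabla m$. For a smooth function $m_b$, consider
$$\begin{gathered}\partial_tu+\nabla\pi=\operatorname{div}\mathcal N_1(z),\quad\operatorname{div}u=0,\quad\partial_tm=\mathcal N_2(z)\quad\text{in }\Omega,\\u=0,\quad\Pi(m-m_b)=0,\quad\mathcal N_3(z)=0\quad\text{on }\partial\Omega.\end{gathered}\tag{4.1}$$
Data $z_0\in\mathbb I$ are compatible if they satisfy the divergence and boundary conditions and, when $2/p+1/q<1$, also $\Pi\mathcal N_2(z_0)=0$ on $\partial\Omega$.

**Theorem 4.1.** *Suppose that $(A,K)(m)$ is $c$-admissible for the projection $I$, and for $(\nu(x),\Pi(x))$ whenever $x\in\partial\Omega$ and $\Pi(x)(m-m_b(x))=0$, with $c$ uniform on compact subsets of $U$. Given $R_0$ and a compact set $U_0\subset U$, there is $T>0$ with the following property. For compatible data with $\|z_0\|_{\mathbb I}\le R_0$ and $m_0(\overline\Omega)\subset U_0$, problem (4.1) has a unique solution in $E^2\times E^3$. It depends Lipschitz continuously on $z_0$.*

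We cut off the coefficients outside a neighbourhood of $U_0$. The solutions constructed below stay in that neighbourhood.

### 4.1 Nonlinear estimates

Let $T\le1$ and $\theta=1/(2p)$. Put $V=(u,\nabla m)$ and $|z|=\|z\|_{E^2\times E^3}+\|z(0)\|_{\mathbb I}$. Since $p,q\ge2$, we have $\mathbb I\hookrightarrow H^1_q\times H^2_q$. The trace theorem and Agmon's inequality $\|v\|_\infty^2\le C\|v\|_{H^1}\|v\|_{H^2}$ give, uniformly in $T$,
$$\|z\|_{L_\infty(H^1_q\times H^2_q)}\le C|z|,\qquad\|V\|_{L_pL_\infty}+\|m-m(0)\|_{L_\infty L_\infty}\le CT^\theta|z|.\tag{4.2}$$
For triples, define
$$\begin{aligned}\|\mathcal N\|_x&=\|(\mathcal N_1,\mathcal N_2)\|_{L_pH^1_q}+\|\mathcal N_3\|_{L_pH^2_q},\\\|\mathcal N\|_t&=\|\partial_t(\mathcal N_1,\mathcal N_2)\|_{L_pH^{-1}_q}+\|\partial_t\mathcal N_3\|_{L_pL_q}.\end{aligned}$$
For a smooth function $m_*(x)$, let $\mathcal L$ be the linear operator obtained from $\mathcal N$ by evaluating $(A,K)$ at $m_*$ and deleting $S_1,S_2,\beta$ and the transport terms. Put $\mathcal P=\mathcal N-\mathcal L$.

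**Lemma 4.2.** *(a) On $|\cdot|$-bounded sets, $\mathcal N$ is bounded and Lipschitz in $\|\cdot\|_x+\|\cdot\|_t$, uniformly in $T$.*

*(b) Suppose $|z|,|z'|,\|m_*\|_{H^2_q}\le R$, $z(0)=z'(0)$ and $\|m(0)-m_*\|_\infty\le2\eta$. Then*
$$\|\mathcal P(z)-\mathcal P(z')\|_t\le L|z-z'|,\qquad\|\mathcal P(z)-\mathcal P(z')\|_x\le(L\eta+L_*T^\theta)|z-z'|.$$
*Here $L$ depends only on $R$, while $L_*$ also depends on $\|m_*\|_{C^3}$.*

*Proof.* Let $Y=(V,\nabla m_*)$, and let $a$ denote smooth coefficients, which may depend on $x$. The components of $\mathcal P_1$ and $\mathcal P_2$ are sums of terms
$$(a(m)-a(m_*))\nabla V\qquad\text{and}\qquad a(m,m_*)Y^{\otimes j},\quad j\le2.\tag{4.3}$$
The function $\mathcal P_3$ has the form $(a(m)-a(m_*))\nabla m+a(m)$, so its gradient is also a sum of terms (4.3). It suffices to estimate the linearisations in a direction $\dot z$ with $\dot z(0)=0$.

*Spatial norms.* The linearisations of (4.3) and their gradients are bounded pointwise by
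$$C|m-m_*||\nabla^2\dot V|+C|\dot m||\nabla^2V|+L_*\Big[\langle V\rangle|\nabla\dot V|+\big(|\nabla V|+\langle V\rangle^2\big)\big(|\dot V|+\langle V\rangle|\dot m|\big)\Big],$$
where $\langle V\rangle=1+|V|$. By (4.2), the first two terms contribute at most $L(\eta+T^\theta)|\dot z|$ in $L_pL_q$. In the bracket, $\nabla V$, $\nabla\dot V$ and $\langle V\rangle^2$ lie in $L_\infty L_q$, because $H^1_q\subset L_{2q}$. The other factors lie in $L_pL_\infty$ and supply the factor $T^\theta$.

*Time derivatives.* We use the bounded products
$$L_4\cdot L_q\subset H^{-1}_q,\qquad H^1_4\cdot H^{-1}_q\subset H^{-1}_q,\qquad H^1_q\cdot H^1_q\subset L_q.$$
The first and third follow from Sobolev's inequality. The second follows from the first and $a\nabla v=\nabla(av)-v\nabla a$.

The time derivative of a linearised term (4.3) is a sum of products of three kinds:

- $\nabla V_t$ or $\nabla\dot V_t$, in $L_pH^{-1}_q$, times a factor in $L_\infty H^1_4$;
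- $V_t$ or $\dot V_t$, in $L_pL_q$, times a factor in $L_\infty L_4$;
- $m_t$ or $\dot m_t$, in $L_pL_4$, times a factor in $L_\infty L_q$.

For $\mathcal P_3$, the products are $\nabla m_t$ or $\nabla\dot m_t$ times a bounded factor, and $m_t$ or $\dot m_t$ times a factor in $L_\infty L_{2q}$. These bounds involve $m_*$ only through its $H^2_q$-norm. This proves (b).

The same estimates, without the frozen terms and without smallness, prove (a). ∎

### 4.2 Proof of Theorem 4.1

**Step 1: lifting.** Let $k\in\{1,2,3\}$ and $v_0\in B^{k-2/p}_{q,p}$. If $k-2/p>1/q$, assume $\Pi v_0=0$ on $\partial\Omega$. Then there is $v\in E^k$ on $(0,1)$, linear and bounded in $v_0$, with $v(0)=v_0$ and $\Pi v=0$ on $\partial\Omega$.

For $\Pi=0$ this is the trace theorem. For $\Pi=I$ and $k=1,2$, it is the identification of the real interpolation spaces of the Dirichlet Laplacian [A1]. For $\Pi=I$ and $k=3$, subtract from any lifting the harmonic extension of its boundary values. In general take $v=v^D+(I-\Pi)v^0$, where $v^D$ lifts $\Pi v_0$ with zero boundary values and $v^0$ lifts $v_0$.

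**Step 2: a reference function.** Let $\bar u\in E^2$ be the Stokes flow starting at $u_0$ [A2, PS]. Let $m^1$ be $m_b$ plus a lifting of $m_0-m_b$. Lemma 4.2(a), applied to $(\bar u,m^1)$, shows that
$$\mathcal N_2(z_0)\in B^{1-2/p}_{q,p},\qquad\mathcal N_3(z_0)\in B^{2-2/p}_{q,p}.$$
By compatibility, these lift to $\bar g\in E^1$ and $\bar b\in E^2$ with $\Pi\bar g=0$ and $\bar b=0$ on $\partial\Omega$.

Put $g_1=\bar g-\partial_tm^1\in L_pH^1_q$. Solve the heat equations with zero initial values
$$\partial_t\psi_1-\Delta\psi_1=\Pi g_1\quad\text{(Dirichlet)},\qquad\partial_t\psi_2-\Delta\psi_2=g_1\quad\text{(Neumann)}.$$
The right sides take values in $H^1_{q,0}$ and $H^1_q$, which are the respective domains of $(1-\Delta)^{1/2}$. Maximal regularity therefore gives $\psi_i\in{}_0E^3$.

Set $\bar m=m^1+\psi_1+(I-\Pi)\psi_2$. Then $\Pi(\bar m-m_b)=0$ on $\partial\Omega$, and
$$\partial_t\bar m=\bar g+\Delta\psi_1+(I-\Pi)\Delta\psi_2\in E^1,\qquad\partial_t\bar m(0)=\mathcal N_2(z_0).$$
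The functions $\bar z=(\bar u,\bar m)$, $\partial_t\bar m$ and $\bar b$ are bounded in terms of $R_0$ and are Lipschitz in $z_0$.

**Step 3: contraction.** Mollify an extension of $m_0$ to obtain $m_*$ with
$$\|m_*-m_0\|_\infty\le\eta,\qquad\|m_*\|_{H^2_q}\le C(R_0),\qquad\|m_*\|_{C^3}\le C(R_0,\eta).$$
Since $H^2\subset C^{1/2}$, the coefficients $(A,K)(m_*)$ satisfy the hypotheses of Section 3 for small $\eta$, with $c$ independent of $\eta$. Hence $C_\delta$ in (3.2) is independent of $\eta$.

For $z\in{}_0E^2\times{}_0E^3$, let $\Phi(z)$ be the solution given by Proposition 3.2 with the data
$$\begin{aligned}f&=\operatorname{div}\big(\mathcal N_1(\bar z+z)-\mathcal L_1z\big)-\partial_t\bar u,\\g&=\mathcal N_2(\bar z+z)-\mathcal L_2z-\partial_t\bar m,\\b&=\mathcal N_3(\bar z+z)-\mathcal L_3z-\bar b.\end{aligned}$$
By Step 2, $g\in{}_0E^1$ and $b\in{}_0E^2$. Moreover, $\bar z+z$ solves (4.1) exactly when $\Phi(z)=z$.

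Lemma 4.2(a) gives $|\Phi(0)|\le R/2$, with $R$ independent of $\eta$ and $T$. By Lemma 4.2(b), the Lipschitz constant of $\Phi$ on the ball of radius $R$ is at most
$$\delta L+CC_\delta(L\eta+L_*T^\theta).$$
Choose first $\delta$, then $\eta$, and then $T$, so that this is at most $1/2$. Then $\Phi$ has a unique fixed point in the ball. For small $T$, (4.2) shows that the cutoff of the coefficients is inactive.

**Step 4: dependence and uniqueness.** For two data with $\|m_0-m_0'\|_\infty\le\eta$, use the same $m_*$. The two contractions differ by at most $C\|z_0-z_0'\|_{\mathbb I}$, and so do their fixed points. For data farther apart, the Lipschitz bound follows from boundedness of the solutions.

If $z'$ is any solution with data $z_0$, then $z'-\bar z$ lies in the ball on a sufficiently short interval. So $z'$ agrees there with the constructed solution. Every value of a solution is compatible, because $z\in C([0,T];\mathbb I)$ and $\mathcal N_2(z)\in E^1\subset C([0,T];B^{1-2/p}_{q,p})$. Restarting at the last time of agreement proves uniqueness. ∎

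## 5. Proofs of Theorem 1 and Corollary 3

### 5.1 Coercivity of the Frank energy

Fix $d=e_3$ and let $\psi=(\psi_1,\psi_2,0)$. Write $k=k_{24}$ and
$$\delta=\partial_1\psi_1+\partial_2\psi_2,\qquad\omega=\partial_1\psi_2-\partial_2\psi_1,\qquad J=\partial_1\psi_1\partial_2\psi_2-\partial_2\psi_1\partial_1\psi_2.$$
Then
$$2W(e_3,\nabla\psi)=k_1\delta^2+k_2\omega^2+k_3|\partial_3\psi|^2-2kJ,\qquad|\nabla\psi|^2=\delta^2+\omega^2+|\partial_3\psi|^2-2J.\tag{5.1}$$

**Lemma 5.1.** *For $\psi\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ and any half-plane, $2k_*\int J\le\int(k_1\delta^2+k_2\omega^2)$.*

*Proof.* By rotation and translation, take the half-plane $y=x_2>0$. Then
$$\int J=-\int_{y=0}\psi_2\,\partial_1\psi_1\,dx_1.\tag{5.2}$$
Take the Fourier transform in $x_1$. Since $\psi$ is real, it suffices to consider frequencies $\xi>0$. Put $a=i\hat\psi_1$, $b=\hat\psi_2$ and $v=b-a$. Then $v'-\xi v=\hat\delta+i\hat\omega$, so
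$$v(0)=-\int_0^\infty e^{-\xi y}(\hat\delta+i\hat\omega)\,dy.$$
By Cauchy–Schwarz, the contribution of $\xi$ to (5.2) satisfies
$$-\xi\operatorname{Re}(a\bar b)(0)\le\frac\xi4|v(0)|^2\le\frac18\Big(\frac1{k_1}+\frac1{k_2}\Big)\int_0^\infty\big(k_1|\hat\delta|^2+k_2|\hat\omega|^2\big)dy.$$
The constant on the right is $1/(2k_*)$. ∎

We claim that, for compactly supported smooth $\psi$,
$$\int_{x\cdot\nu<0}2W(e_3,\nabla\psi)\ge c\int_{x\cdot\nu<0}|\nabla\psi|^2\tag{5.3}$$
in each of the following cases, with $c$ independent of $\nu$. Slice by the planes $x_3=\text{const}$. Each nonempty slice is a plane or a half-plane.

- **(S)** Here $\psi=0$ on the boundary. Then $\int J=0$, and (5.1) gives $c=\min(k_1,k_2,k_3)$.
- **(T)** Here $\nu\perp e_3$ and $\psi\cdot\nu=0$ on the boundary. By (5.2), again $\int J=0$.
- **(W)** Here $\psi$ is unrestricted and $0<k<k_*$. The left side of (5.3) is nonnegative for $k=0$ and, by Lemma 5.1, for $k=k_*$. It is therefore nonnegative for every $k\in[0,k_*]$. For small $c$, the constants $(k_1-c,k_2-c,k_3-c,k-c)$ still satisfy our strict inequalities. Nonnegativity for these constants is exactly (5.3), by (5.1).

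### 5.2 Removing the constraint

On $U=\mathbb R^3\setminus\{0\}$, write $m=rd$ with $r=|m|$. Supplement (1.1) with
$$\partial_tr+u\cdot\nabla r=\Delta r,\tag{5.4}$$
where $r=1$ on the (S) components and $\partial_\nu r=0$ on the others. Define the symmetric map $K(m)$ by
$$\tfrac12K(m)X:X=W(d,r^{-1}PX)+\tfrac12|d^TX|^2.$$
For $X=\nabla m$, this equals $W(d,\nabla d)+\frac12|\nabla r|^2$.

Let $\tilde h$ be the negative variational derivative of this energy. It equals $\operatorname{div}(K(m)\nabla m)$ plus terms quadratic in $\nabla m$. The chain rule gives
$$\tilde h=r^{-1}H+(\Delta r)d,\qquad(K(m)\nabla m)\nu=r^{-1}PW_\xi\nu+(\partial_\nu r)d.$$
The director equation and (5.4) are therefore equivalent to
$$\partial_tm+u\cdot\nabla m=r(Od+\mathring d)+(d\cdot\tilde h)d,\qquad\mathring d=\gamma_1^{-1}(rP\tilde h-\gamma_2PDd).$$
The right side of the first equation and the stress $\sigma^L$ are linear in $(\nabla u,\tilde h)$. This defines $A_1,\dots,A_4$. The Ericksen stress is quadratic in $\nabla m$. So the enlarged system has the form (4.1), with $\beta=-r^{-1}Pw_d$, with $m_b=d_b$ on the (S) components, and with $m_b=0$ on the others.

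The left side of (D) equals $\mathcal D+(d\cdot h)^2$, where $D=X^{\rm sym}$ and $\gamma_1\mathring d=rPh-\gamma_2PDd$. Hence (D) holds.

For constant $m$, the form $K(m)\nabla\phi:\nabla\phi$ equals
$$2r^{-2}W(d,\nabla(P\phi))+|\nabla(d\cdot\phi)|^2.$$
Hence (K) follows from (5.3) after a rotation. The constants are uniform on compact subsets of $U$.

Theorem 4.1 now applies with $U_0=S^2$. Testing (5.4) with $r-1$ shows that $r\equiv1$, so we obtain a solution of (1.1). Conversely, every solution of (1.1) solves the enlarged system with $r=1$, which gives uniqueness. The blow-up alternative follows because $T$ depends only on $R$. This proves Theorem 1. ∎

### 5.3 Proof of Corollary 3

Use the identity $\operatorname{div}((\nabla d)^TW_\xi)=\nabla W+(\nabla d)^TH$, and note that $(W_\xi\nu+w_d)\cdot\partial_td=0$ on $\partial\Omega$. This gives the energy law
$$\frac d{dt}\Big(\tfrac12\|u\|_{L_2}^2+\mathcal E(d)\Big)=-\int_\Omega\mathcal D\le0.$$
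We may assume $R\ge1+\sup_{\mathcal M}\|\cdot\|_{H^2}$ and that $r$ is small. By Theorem 1, any compatible state of norm at most $R$ has a solution for a time $T$. That solution is bounded by some $R_1\ge R$ in both $C(H^1\times H^2)$ and $L_2(H^2\times H^3)$.

The set
$$\{(u,d):d\in\mathcal C,\ \|(u,d)\|_{\mathbb I}\le R_1,\ \varrho=r\}$$
is compact in $L_2\times(H^1\cap C^0)$. For small $r$, Agmon's inequality places its directors in the given $C^0$-neighbourhood of $\mathcal M$. On this set the total energy therefore exceeds $\mathcal E(\mathcal M)$ by a fixed positive amount. For small $\varepsilon$, the initial energy is below this barrier. Thus $\varrho<r$ as long as the $\mathbb I$-norm is at most $R_1$.

At some time $t_1\in[T/2,T]$, the $H^2\times H^3$ norm is at most $R_1(2/T)^{1/2}$. By interpolation, the state at $t_1$ is within $C(R,\mathcal M)r^{1/2}\le1$ of $\{0\}\times\mathcal M$ in $\mathbb I$. Its norm is thus at most $R$. Restart at $t_1$ and iterate. ∎

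## 6. Sharpness: proof of Theorem 2

Choose a point of $\partial\Omega$ where $\nu\perp e$, for example one maximising a linear function whose gradient is orthogonal to $e$. Take coordinates in which this point is $0$, $e=e_3$ and $\nu(0)=-e_2$.

Linearise (1.1) at $(0,e_3)$ in the half-space $y=x_2>0$. For functions independent of $x_3$, the component $v=u_3$ and the director perturbation $\psi$ satisfy a closed system. In the notation of Section 5.1, with $\nabla^\perp=(-\partial_2,\partial_1)$, it is
$$\begin{gathered}\partial_tv=\operatorname{div}(a_1\nabla v+a_2h),\quad\partial_t\psi=a_3\nabla v+a_4h,\quad h=k_1\nabla\delta+k_2\nabla^\perp\omega,\\v=0,\quad k_1\delta=k\,\partial_1\psi_1,\quad k_2\omega=k\,\partial_1\psi_2\quad\text{at }y=0.\end{gathered}\tag{6.1}$$
Here
$$a_1=\frac{\alpha_4+\alpha_6}2-\frac{\alpha_3\gamma_2}{2\gamma_1},\quad a_2=\frac{\alpha_3}{\gamma_1},\quad a_3=-\frac{\gamma_1+\gamma_2}{2\gamma_1},\quad a_4=\frac1{\gamma_1}.$$
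Positivity of $\mathcal D$ implies that the form $a_1s^2+(a_2+a_3)st+a_4t^2$ is positive definite.

A *mode* is a nonzero solution $e^{\lambda t+ix_1}(v,\psi)(y)$ of (6.1), with $\lambda\ge0$, that decays exponentially in $y$. Theorem 2 follows from the next two lemmas.

**Lemma 6.1.** *If $k\notin(0,k_*)$, there is a mode. If $k\notin[0,k_*]$, there is one with $\lambda>0$.*

*Proof.* For $k=0$, take $\lambda=0$, $v=0$ and $\psi=\nabla e^{ix_1-y}$.

For $k=k_*$, take $\lambda=0$, $v=0$ and
$$(i\psi_1,\psi_2)=\big(k_*^{-1}+\kappa y,\ -k_*^{-1}+\kappa y\big)e^{ix_1-y},\qquad\kappa=\tfrac12(k_1^{-1}-k_2^{-1}).$$
Then $k_1\delta=e^{ix_1-y}$ and $k_2\omega=-ie^{ix_1-y}$. So $h=0$ and the boundary conditions hold.

Now let $k\notin[0,k_*]$ and $\lambda>0$. The matrix
$$\mathsf A=\begin{pmatrix}a_1&a_2k_1\\a_3&a_4k_1\end{pmatrix}$$
has its spectrum in the open right half-plane, because $\operatorname{diag}(1,k_1)\mathsf A$ has positive definite symmetric part. Define the real quantities
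$$\mathsf T=(I+\lambda\mathsf A^{-1})^{1/2},\qquad\tau=\frac{(\mathsf{AT})_{22}}{a_4k_1},\qquad s=\Big(1+\frac\lambda{a_4k_2}\Big)^{1/2}.$$
For constants $X,Y$, set
$$\binom v\delta=e^{ix_1}e^{-\mathsf Ty}\binom0{X/(a_4k_1)},\qquad\omega=\frac{iY}{a_4k_2}e^{ix_1-sy},$$
$$\lambda\psi=\nabla(a_3v+a_4k_1\delta)+a_4k_2\nabla^\perp\omega.$$
Then $\psi$ has divergence $\delta$ and curl $\omega$, and the differential equations hold. At $y=0$ we have $v=0$ and
$$\lambda\psi=e^{ix_1}\big(i(X+sY),\,-\tau X-Y\big).$$
The two remaining boundary conditions become
$$(\lambda/a_4+k)X+ksY=0,\qquad k\tau X+(\lambda/a_4+k)Y=0.$$
Their determinant is $F(\lambda)=(\lambda/a_4+k)^2-k^2s\tau$. Expanding at $\lambda=0$ gives
$$F(0)=0,\qquad F'(0)=\frac{2k}{a_4}\Big(1-\frac k{k_*}\Big)<0.$$
Since $s\tau=O(\lambda)$ as $\lambda\to\infty$, we have $F(\lambda)\to+\infty$. Thus $F$ has a positive root. ∎

By scaling, a mode with $\lambda>0$ gives the growth rate $\lambda\xi^2$ at every tangential frequency $\xi$. So for $k\notin[0,k_*]$, the linearised half-space problem is also ill-posed in Hadamard's sense.

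**Lemma 6.2.** *If (1.3) holds for all compatible data near $(0,e)$, there is no mode.*

*Proof.* **Step 1: linearisation.** Let $u_0,\psi_0\in C_c^\infty(\Omega)$ with $\operatorname{div}u_0=0$ and $\psi_0\perp e$. The data
$$\big(su_0,\ (e+s\psi_0)/|e+s\psi_0|\big)$$
are compatible, because they are constant near $\partial\Omega$. Divide the corresponding $(u,d-e)$ by $s$ and take a weak limit as $s\to0$. The nonlinear remainders are $O(s^2)$ before division, so the limit solves the linearised problem. It satisfies the bound (1.3). By linearity, complex data are also allowed.

**Step 2: rescaling.** The linearised equations are invariant under
$$(u,\psi,\pi)\mapsto(\epsilon u,\psi,\epsilon^2\pi)(\epsilon^2t,\epsilon x).$$
So is the following consequence of (1.3) and Poincaré's inequality:
$$\|(\partial_tu,\nabla^2u,\nabla\pi,\partial_t\nabla\psi,\nabla^3\psi)\|_{L_2L_2}\le C\|(\nabla u_0,\nabla^2\psi_0)\|_{L_2}.\tag{6.2}$$
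Fix test data supported in $\{y>0\}$. For small $\epsilon$, we obtain solutions on $(0,T/\epsilon^2)\times\epsilon^{-1}\Omega$ with these data that satisfy (6.2).

On bounded time intervals, integration in time bounds $u$ and $\nabla\psi$ in $L_2$. Interpolation and the director equation then bound the full $E^2\times E^3$ norm. The domains $\epsilon^{-1}\Omega$ converge locally smoothly to $\{y>0\}$. A weak limit solves the linearised half-space problem for all $t>0$ and satisfies (6.2) on $(0,\infty)$.

**Step 3: a single frequency.** Let $z^0=(v^0,\psi^0)\in C_c^\infty(0,\infty)$. Put $\zeta_L=e^{ix_1}\zeta(x_1/L,x_3/L)$, where $0\ne\zeta\in C_c^\infty(\mathbb R^2)$ and $L\ge1$. Apply Step 2 to
$$u_0=(i\partial_3\zeta_L,\,0,\,-i\partial_1\zeta_L)\,v^0,\qquad\psi_0=\zeta_L\psi^0.$$
The right side of (6.2) is at most $C(z^0)\|\zeta_L\|_{L_2}$. At least half the mass of $|\hat\zeta_L|^2$ lies within $O(1/L)$ of the frequency $(1,0)$.

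By Plancherel's theorem, there are frequencies $\xi_L\to(1,0)$ with $\hat\zeta_L(\xi_L)\ne0$ at which the transformed solution has norm at most $C|\hat\zeta_L(\xi_L)|$. Since $|\xi_L|\approx1$, this controls the full $E^2\times E^3$ norm on $t>0$, $y>0$.

Divide by $\hat\zeta_L(\xi_L)$ and take a weak limit. We obtain a solution $z=(v,\psi)$ of (6.1), with $\partial_1=i$ and $z(0)=z^0$, that lies in $E^2\times E^3$ on the infinite time interval.

Write the differential equations of this half-line problem as $\partial_tz+\mathcal Az=0$. For $\lambda>0$, the Laplace transform $z_\lambda$ satisfies the boundary conditions and
$$(\lambda+\mathcal A)z_\lambda=z^0,\qquad\|z_\lambda\|_{H^2\times H^3}\le C\lambda^{-1/2}.\tag{6.3}$$

**Step 4: exclusion of modes.** Fix $\lambda_1\ge0$. As in Section 2, the equation $(\lambda_1+\mathcal A)z=0$ is a first-order system $Z'=MZ$ for $Z=(v,v',\psi,\psi')\in\mathbb C^6$. The boundary conditions are $BZ(0)=0$, where $B$ has rank three.

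The plane-wave argument of Lemma 2.2 does not involve $k$, so $M$ has no eigenvalue in $i\mathbb R$. The reflection $(y,\psi_2)\mapsto(-y,-\psi_2)$ shows that the stable subspace of $M$ has dimension three.

Let $\beta\in\mathbb C^3$. Take a solution of $Z'=MZ$ with $BZ(0)=\beta$, and multiply the corresponding $z$ by a cutoff equal to $1$ near $y=0$. Call the result $z^\sharp$. Then $z^0:=(\lambda_1+\mathcal A)z^\sharp$ belongs to $C_c^\infty(0,\infty)$.

With $z_\lambda$ from (6.3), the function $z^\sharp-z_\lambda$ has boundary data $\beta$, and
$$(\lambda_1+\mathcal A)(z^\sharp-z_\lambda)=(\lambda-\lambda_1)z_\lambda\to0\quad\text{in }H^2\times H^3\text{ as }\lambda\downarrow\lambda_1.$$
This holds also for $\lambda_1=0$, by the bound in (6.3).

The first formula of (2.2) is valid for square-integrable solutions. It shows that the unstable component of the Cauchy data of $z^\sharp-z_\lambda$ tends to zero. Hence $\beta$ lies in the image under $B$ of the stable subspace, since that image is closed.

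So $B$ maps the three-dimensional stable subspace onto $\mathbb C^3$ and is therefore injective on it. There is no mode with exponent $\lambda_1$. ∎

This completes the proof of Theorem 2.
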